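\documentclass[preprint,amsmath]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\large\bf Trade-off relations on CHSH and multipartite Bell tests with a nearly minimal number of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the violations of Bell inequalities are shared among the $k$-qubit subsystems of an $n$-qubit state. For $k=2$ and $n\geq5$ we strengthen the known trade-off relations on CHSH tests by a remainder term of optimal order. It shows that product states and generalized GHZ states are the only pure states reaching the bounds. We then consider the $k$-party forms of the 3-qubit CHSH trade-off relation and of the inequality conjectured in [PRA 94, 042105 (2016)]. For general $k$ these were known only when $n$ is exponential in $k$. We prove both for all $n\geq54k$. For all sufficiently large $k$ we prove them for $n\geq2k$ and $n\geq3k-1$ respectively, and we show that each of these two thresholds is optimal up to one qubit.
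\end{abstract}

\maketitle

\section{Introduction}

The nonlocality of a multi-qubit state cannot be shared freely among its subsystems. For a 2-qubit state with correlation matrix $T_{ab}=\tr(\rho\,\sigma_a\otimes\sigma_b)$, the maximal value of the CHSH expression \cite{chsh} is $\av{CHSH}_\rho=2\sqrt{\tau_1+\tau_2}$, where $\tau_1,\tau_2$ are the two largest eigenvalues of $T^TT$ \cite{hhh}. Qin et al. \cite{qin} proved that every 3-qubit state satisfies
\begin{equation}\label{qin}
\av{CHSH}^2_{\rho_{AB}}+\av{CHSH}^2_{\rho_{AC}}+\av{CHSH}^2_{\rho_{BC}}\leq12,
\end{equation}
and Cheng and Hall \cite{ch} showed that any two of the three terms add up to at most $8$. For four qubits, Cheng et al. \cite{cmhw} conjectured that
\begin{equation}\label{conj}
\tr[T_{AB}T_{AB}^T]+\tr[T_{AC}T_{AC}^T]+\tr[T_{AD}T_{AD}^T]\leq3.
\end{equation}
Cui, Huang and Zhang \cite{cui} evaluated the left side of (\ref{qin}) on each class of 3-qubit pure states, and checked (\ref{conj}) for product states and generalized GHZ states. A proof of (\ref{conj}) for all states is due to Wyderka and G\"uhne \cite{wg}.

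Both relations have a natural form for $k$ parties. For an $n$-qubit state $\rho$ and a set $S$ of $k$ qubits, let
\[
A_S=\sum_{{\rm supp}\,P=S}[\tr(\rho P)]^2,\qquad
B_S=\max\ 2^{-k}\sum_{s\in\{\pm1\}^S}\Big|\Big\langle\bigotimes_{i\in S}(O_i+s_iO_i')\Big\rangle_\rho\Big|.
\]
Here $P$ runs over the $3^k$ Pauli strings with support $S$, and the maximum is over spin observables $O_i,O_i'$, chosen separately for each $S$. The condition $B_S\leq1$ summarizes all two-setting full-correlation Bell inequalities on $S$ \cite{ww,zb}, including Mermin's inequality \cite{mermin}, and $B_S=\av{CHSH}/2$ for $k=2$. The operators $(O_i\pm O_i')/2$ are orthogonal spin observables multiplied by a cosine and a sine, so the Cauchy--Schwarz inequality gives $B_S^2\leq A_S$ \cite{zb}. The two trade-off relations of this paper are
\begin{align}
\sum_{|S|=k}A_S&\leq\binom nk,\tag{I}\\
\sum_{|S|=k,\ 1\in S}A_S&\leq\binom{n-1}{k-1}.\tag{II}
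\end{align}
Pure product states give equality in both. Relation (I) with $(k,n)=(2,3)$ implies (\ref{qin}), and (II) with $(k,n)=(2,4)$ is (\ref{conj}).

The question is how many qubits are needed for (I) and (II) to hold for all states. Wyderka and G\"uhne \cite{wg} proved (I) for $k=3$, $n\geq5$, and conjectured that it holds for every $k$ when $n$ is large enough. Anschuetz et al. \cite{acck} proved this, in the language of the commutation index, for
\[
n\geq(3^k-1)/2.
\]
On this many qubits there are $3^k$ anticommuting Pauli strings of weight $k$ that share a qubit \cite{jiang}, and averaging over such families gives (II) as well. Serrano-Ens\'astiga et al. \cite{sgm} found the smallest $n$ in (I) for $k=4,5$. We know of no bound for general $k$ below the exponential one. Some condition on $n$ is needed even for the Bell values, since all $k$-qubit subsystems can violate Bell inequalities at once when $k$ is close to $n$ \cite{poly1,poly2}.

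In this paper we replace the exponential condition by a linear one and, for large $k$, locate the thresholds to within one qubit. Theorem 1 strengthens the case $k=2$. Theorem 2 gives (I) and (II) for all $n\geq54k$. Theorem 3, the main result, gives (I) for $n\geq2k$ and (II) for $n\geq3k-1$ when $k$ is large. Theorem 4 shows that they fail for $n\leq2k-2$ and $n\leq3k-3$ respectively.

We write $a_k$ and $b_k$ for the averages of $A_S$ over the sets in (I) and (II), so that the relations read $a_k\leq1$ and $b_k\leq1$. Since $A_S$ is convex in $\rho$, it is enough to prove them for pure states. By averaging over subsystems, a relation that holds for all states of $n$ qubits also holds for more qubits. By averaging over the distinguished qubit, (II) implies (I).

\section{Strengthened trade-off relations for pairs of qubits}

Let $\Gamma(\rho)$ be the maximum of $\langle0\cdots0|\rho|0\cdots0\rangle+\langle1\cdots1|\rho|1\cdots1\rangle$ over all choices of local bases. The pure states with $\Gamma=1$ are the states $c_0|0\cdots0\rangle+c_1|1\cdots1\rangle$, up to local unitary transformations.

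\begin{theorem}
Every state $\rho$ of $n\geq5$ qubits satisfies
\begin{equation}\label{stab}
\sum_{j=2}^n\tr[T_{1j}T_{1j}^T]\leq n-1-\frac{1-\Gamma(\rho)}{30},
\end{equation}
and therefore
\begin{equation}\label{stab2}
\sum_{i<j}\av{CHSH}^2_{\rho_{ij}}\leq2n(n-1)-\frac n{15}\,[1-\Gamma(\rho)].
\end{equation}
\end{theorem}

{\bf Proof:} Let $\psi$ be a purification of $\rho$ and put $\delta=1-b_2$. We must show that $1-\Gamma\leq30(n-1)\delta$. Let $v_{aj}$ be the $a$th row of $T_{1j}$ and $V_{aj}=v_{aj}\cdot\sigma^{(j)}$. For distinct $j_1,j_2,j_3\geq2$ the three terms of $H=\sum_a\sigma_a^{(1)}V_{aj_a}$ anticommute. Hence $\av{H^2}=\av H=\sum_a|v_{aj_a}|^2$ and
\begin{equation}\label{sos}
\|(H-1)\psi\|^2=1-\sum_a|v_{aj_a}|^2 .
\end{equation}
The average of the right side is $\delta$. So far this is the usual anticommutation argument \cite{kur}, and it recovers the known bound $\delta\geq0$. We may assume $\delta\leq1/28$, since otherwise the claim is trivial.

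Fix $a$ such that the average of $|v_{aj}|^2$ over $j$ is at least $(1-\delta)/3$. Compare two operators $H$ that differ only in the index $j_a$, which is possible because $n\geq5$. By (\ref{sos}), the average of $\|(V_{ai}-V_{aj})\psi\|^2$ over $i\neq j$ is at most $4\delta$. The mean $\zeta$ of the vectors $V_{aj}\psi$ therefore satisfies $\|\zeta\|^2\geq(1-\delta)/3-2\delta\geq1/4$. Write $V_{aj}=|v_{aj}|Z_j$ with $Z_j$ a spin observable. The triangle inequality gives
\[
\big\|Z_j\psi-\zeta/\|\zeta\|\big\|\leq2\|V_{aj}\psi-\zeta\|/\|\zeta\|\leq4\|V_{aj}\psi-\zeta\| .
\]
Thus the variance of the vectors $Z_j\psi$ is at most $16$ times that of the vectors $V_{aj}\psi$, and the same holds for their mean squared mutual distances. The probability that $Z_i$ and $Z_j$ give different outcomes is $e_{ij}=\|(Z_i-Z_j)\psi\|^2/4$, so its average over $i\neq j$ is at most $16\delta$.

It remains to treat qubit 1. Fix $i\geq2$, let $u_b=\av{\sigma_b^{(1)}Z_i}$, and let $Z_1$ be the spin observable along $u$. If $X_i$ is a spin observable orthogonal to $Z_i$ and $j\neq1,i$, then the three operators $\sigma_b^{(1)}X_i$ and the operator $Z_iZ_j$ anticommute pairwise. Hence $\sum_b\av{\sigma_b^{(1)}X_i}^2\leq1-\av{Z_iZ_j}^2\leq4e_{ij}$, and so $|u|^2\geq A_{\{1,i\}}-8e_{ij}$. The outcomes of $Z_1$ and $Z_i$ differ with probability $(1-|u|)/2\leq(1-|u|^2)/2$. We apply the union bound to the events that some outcome differs from that of $Z_i$, and average over $i$ and $j$:
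\[
1-\Gamma\leq\frac\delta2+(4+n-2)\,16\delta\leq30(n-1)\delta .
\]
This proves (\ref{stab}). Summing over the distinguished qubit and using $\av{CHSH}^2\leq4\tr[TT^T]$ gives (\ref{stab2}). $\Box$

{\bf Remark:} For $n\geq5$, the two families examined in \cite{cui} are thus the only pure states reaching the bounds $n-1$ and $2n(n-1)$. This is false for (\ref{conj}), where a Bell pair on $AB$ gives equality. The order of the remainders cannot be improved. If one qubit of $|0\cdots0\rangle$ other than the first is made maximally mixed, then $\Gamma=1/2$ and the two left sides are $n-2$ and $2(n-1)(n-2)$.

\section{Trade-off relations for multi-qubit subsystems}

We now work with two copies of the system. Let $F_i$ swap the two copies of qubit $i$, and put
\[
y_i=\sum_{a=1}^3\sigma_a^{(i)}\otimes\sigma_a^{(i)}=2F_i-1,\qquad y_S=\prod_{i\in S}y_i .
\]
Then $y_i=1$ on the triplet and $y_i=-3$ on the singlet. For states $\alpha,\beta$ we have $\av{y_S}_{\alpha\otimes\beta}=\sum_{{\rm supp}P=S}\tr(\alpha P)\tr(\beta P)$, and in particular $A_S=\av{y_S}_{\rho\otimes\rho}$. Replacing $\beta$ by its spin flip $\tilde\beta=\sigma_2^{\otimes n}\beta^*\sigma_2^{\otimes n}$ changes the sign of every $y_i$. This description is standard in the theory of weight and shadow enumerators \cite{rains,miller}.

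Below, \emph{separable} always means a sum of tensor products of positive operators across the two copies. The operators
\[
\Pi_i^\pm=(3\pm y_i)/6,\qquad y_i=3(\Pi_i^+-\Pi_i^-),
\]
are separable. Indeed, they record whether the same random Pauli measurement on both copies of qubit $i$ gives equal or opposite results. If $\Omega$ is a separable state, $R$ is separable, and $R$ and $X$ act on disjoint sets of qubits, then conditioning on $R$ gives
\begin{equation}\label{cond}
\av{RX}_\Omega=\av R_\Omega\av X_{\Omega'}\quad\mbox{for some separable state }\Omega'.
\end{equation}

\begin{theorem}
For every $k$ and every state of $n\geq54k$ qubits, the trade-off relations {\rm(I)} and {\rm(II)} hold.
\end{theorem}

{\bf Proof:} It suffices to prove (II) for $k\geq3$. For $e=0,1$ define $L(y_1^ez^m)$ as the average of $\av{y_1^ey_S}_{\rho\otimes\rho}$ over the $m$-subsets $S$ of $\{2,\dots,n\}$, and extend $L$ linearly. Put $(v,\ell)=(y_1,k-1)$ for odd $k$ and $(v,\ell)=(y_1z,k-2)$ for even $k$. Then $\ell$ is even, $b_k=L(vz^\ell)$, and
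\begin{equation}\label{iden}
4(1-vz^\ell)=(1-v)(1+3z^\ell)+(1-z^2)(3+v)(1+z^2+\dots+z^{\ell-2}).
\end{equation}
Choose five distinct qubits $i,j,l,r,s\geq2$ at random. Let $h_m$ be the average of $y_S$ over the $m$-subsets of the other $N=n-6$ qubits in $\{2,\dots,n\}$. The value of $L$ on each term of (\ref{iden}) is the averaged expectation of a product of operators on disjoint qubits, obtained as follows.

(1) The factor $1-v$ becomes $1-y_1$ or $1-y_1(y_i+y_j+y_l)/3$, and $1-z^2$ becomes $1-y_r(y_i+y_j+y_l)/3$. These have nonnegative expectation in every separable state, by the Cauchy--Schwarz inequality together with $A_{\{1\}}\leq1$ or (\ref{conj}).

(2) The factor $3+v$ becomes $3+y_1$ or $3+y_1y_s$. The first is separable. For the second, split the nine strings on the qubits $1,s$ into the three commuting triples $\{\sigma_a\sigma_{a+d}\}_a$, with indices modulo 3. For each triple, $1+\sum_PP\otimes P=4\sum_QQ\otimes Q$, where $Q$ runs over its joint eigenprojectors. So $3+y_1y_s$ is separable too.

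(3) The last factors become $1+3h_\ell$ and $1+h_2+\dots+h_{\ell-2}$.

By (\ref{cond}) it remains to show that the operators in (3) are separable. We have
\[
h_m=\sum_{\xi\in\{\pm1\}^N}3^mK_m(\mu)\prod_t\Pi_t^{\xi_t},\qquad\mu=\frac1N\sum_t\xi_t,
\]
where $K_m(\mu)$ is the average of $\prod_{t\in S}\xi_t$ over the $m$-subsets. These are normalized Krawtchouk polynomials:
\[
K_0=1,\quad K_1=\mu,\quad(N-m)K_{m+1}=N\mu K_m-mK_{m-1}.
\]
They have real zeros, the parity of $m$, and $K_m(1)=1$. Let $m$ be even with $2\leq m\leq\ell$, and put $\mu_*^2=4(m-1)/N$. For $\mu\geq\mu_*$ the recurrence gives inductively $K_{t+1}/K_t\geq\mu-2t/(N\mu)\geq\mu/2$ for $t<m$. So the zeros $\pm\mu_t$ of $K_m$ lie in $(-\mu_*,\mu_*)$, and $K_m=\prod_t(\mu^2-\mu_t^2)/(1-\mu_t^2)$ can be negative only there. Since $N-4(m-1)\geq50(m+1)$,
\[
-3^mK_m(\mu)\leq\Big(\frac{9\mu_*^2}{1-\mu_*^2}\Big)^{m/2}\leq\Big(\frac{18}{25}\cdot\frac{m-1}{m+1}\Big)^{m/2}\leq\frac1e\Big(\frac{18}{25}\Big)^{m/2}.
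\]
Each of these bounds is less than $1/3$, and their sum over even $m\geq2$ is $18/(7e)<1$. Hence both operators in (3) are nonnegative combinations of the products $\prod_t\Pi_t^{\xi_t}$. $\Box$

To reach the true thresholds we need a finer estimate. Consider a separable state $\Omega$ of two copies of $N$ qubits, and let $h_m$ again be the average of $y_S$ over $|S|=m$. Let $p_w$ be the probability of finding exactly $w$ singlets in $\Omega$, and $q_w$ the same probability after the spin flip of the second copy. With $\phi_w(x)=(1+x)^{N-w}(1-3x)^w$,
\begin{equation}\label{gen}
G(x):=\Big\langle\prod_i(1+xy_i)\Big\rangle_\Omega=\sum_wp_w\phi_w(x)=\sum_wq_w\phi_w(-x).
\end{equation}
Let $\binom Nm\kappa_w$ be the coefficient of $x^m$ in $\phi_w$, so that $\av{h_m}=\sum_w\kappa_wp_w$. The numbers $|\kappa_w|$ grow as large as $3^m$. The next lemma shows that the terms with large $w$ nearly cancel, apart from a contribution described by the $q_w$ with small $w$. Throughout, $W=N/100$, and the constants in $O(\cdot)$ are absolute.

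\begin{lemma}
There is an absolute constant $c>0$ such that, for $N=2m$ or $N=3m+1$ and every separable $\Omega$,
\[
\av{h_m}_\Omega=\sum_{w\leq W}\kappa_w\,[p_w+(-1)^mq_w]+O(e^{-cN}).
\]
\end{lemma}

{\bf Proof:} Write $x=re^{i\theta}$. We first prove two bounds on $G$:
\begin{align}
|G(x)|^{1/N}&\leq1+r &&(r\leq1),\label{ga}\\
|G(x)|^{1/N}&\leq1+r-\tfrac1{21}(1-r)\sin^2\theta&&(\tfrac12\leq r<1).\label{gb}
\end{align}
For $\Omega=\alpha\otimes\beta$, the Cauchy--Schwarz inequality in the Pauli expansion gives $|G(x)|^2\leq G_{\alpha\otimes\alpha}(r)G_{\beta\otimes\beta}(r)$. Each factor is at most $(1+r)^N$ by (\ref{gen}), because $|1-3r|\leq1+r$. Taking mixtures proves (\ref{ga}).

For (\ref{gb}), put $t=(1-r)\sin\theta/9$, $x'=x-it$ and $r'=|x'|$. Then $0<r'\leq r-t\sin\theta+t^2\leq r$, and
\[
1+xy_j=(r'+x'y_j)+(1-r'+3it)\Pi_j^++(1-r'-3it)\Pi_j^- .
\]
Expand the product over $j$. In each term, condition on the operators $\Pi_j^\pm$ by (\ref{cond}), and apply (\ref{ga}) at the point $x'/r'$ to the remaining qubits. The probabilities of the sign patterns sum to one, so
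\[
|G(x)|^{1/N}\leq2r'+\sqrt{(1-r')^2+9t^2}\leq1+r'+\frac{9t^2}{2(1-r)}
\leq1+r-\Big(\frac1{18}-\frac1{162}\Big)(1-r)\sin^2\theta .
\]
This proves (\ref{gb}).

Now let $E(x)=G(x)-\sum_{w\leq W}[p_w\phi_w(x)+q_w\phi_w(-x)]$. We choose
\[
r=\tfrac12,\ \ \Lambda=\tfrac32\quad(N=3m+1),\qquad r=1-\eta,\ \ \Lambda=2\sqrt r\quad(N=2m),
\]
where $\eta>0$ is a sufficiently small absolute constant. In both cases $\Lambda^Nr^{-m}\leq(N+1)\binom Nm$. Call a quantity \emph{small} if it is $O(e^{-c'N}\Lambda^N)$ for an absolute $c'>0$. By Cauchy's estimate for the coefficient of $x^m$, it suffices to show that $E$ is small on $|x|=r$.

Put $u=\sin^2(\theta/2)$. The spin flip exchanges $x$ with $-x$ and $u$ with $1-u$, so we only need to bound $E$ for $u\leq1/2$. By (\ref{gen}) it is then enough to find $u_0\leq1/2$ such that

(a) $\phi_w(x)$ is small if $w>W$ and $u\leq u_0$, and also if $w\leq W$ and $u_0\leq u\leq1$;

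(b) $G(x)$ is small if $u_0\leq u\leq1/2$.

\noindent We use $|1+x|^2=(1+r)^2-4ru$, $|1-3x|^2=(3r-1)^2+12ru$, and the inequality $\lambda\leq e^{\lambda-1}$.

For $N=3m+1$ take $u_0=1/4$. Then
\[
|\phi_w(x)|^2/\Lambda^{2N}\leq\exp\{-\tfrac89[u(N-4w)+w]\}.
\]
The bracket is at least $W$ in both ranges of (a), and (b) follows from (\ref{gb}).

For $N=2m$ take $u_0=\eta/2$ and put $d=\eta^2/(4r)$. Then $|1+x|^2/\Lambda^2=1+d-u$ and $|1-3x|^2/\Lambda^2=1+d-2\eta+3u$, so
\[
|\phi_w(x)|^2/\Lambda^{2N}\leq\exp\{Nd-[u(N-4w)+2\eta w]\}.
\]
The bracket is at least $2\eta W=\eta N/50$ in both ranges, which proves (a). For $2\eta\leq u\leq1/2$ we have $\sin^2\theta=4u(1-u)\geq7\eta$, and (\ref{gb}) gives $|G|^{1/N}\leq2-\eta-\eta^2/3$. This is less than $\Lambda=2-\eta-\eta^2/4+O(\eta^3)$.

It remains to prove (b) at an angle $\theta_0$ with $\eta/2\leq u(\theta_0)\leq2\eta$. Consider the subharmonic function
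\[
g(s,\theta)=\frac1N\ln|G(e^{-s+i\theta})|-\ln2+\frac s2
\]
on the rectangle $0\leq s\leq5\eta$, $|\theta-\theta_0|\leq5\pi\eta/2$. There $u=u(\theta_0)+O(\eta^{3/2})$, and (\ref{ga}) gives $g\leq\ln\cosh(s/2)\leq4\eta^2$. On the side $s=5\eta$ we have $\cos\theta=1-2u\geq e^{-s}$, which means $|1-3x|\leq|1+x|$ at $x=e^{-s+i\theta}$. Hence $|G|\leq|1+x|^N$ on that side, and $g\leq\frac12\ln[\cosh^2(s/2)-u]\leq-\eta/5$. It follows that
\[
g(s,\theta)\leq4\eta^2-\frac\eta5\cos\Big(\frac{\theta-\theta_0}{5\eta}\Big)\frac{\sinh(s/5\eta)}{\sinh1}
\]
on the whole boundary. The right side is harmonic, so the inequality also holds inside. At $\theta=\theta_0$ and $s=-\ln r\geq\eta$ it gives $g\leq4\eta^2-\eta/30<0$, which completes (b). $\Box$

\begin{lemma}
Let $2\leq w\leq W$. If $N=2m$, then $\kappa_1=-1$ and $|\kappa_w|\leq1-4/N$. If $N=3m+1$, then $-3\kappa_1=1-4/N$ and $|\kappa_w|\leq1/6$.
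\end{lemma}

{\bf Proof:} The number $\kappa_w$ is the mean of $(-3)^{|S\cap J|}$ over all sets with $|S|=m$, $|J|=w$. In particular $\kappa_0=1$ and $\kappa_1=1-4m/N$. Equivalently, $\kappa_w$ is the mean of $y_J$ over $|J|=w$ when $m$ of the numbers $y_i$ equal $-3$ and the others equal $1$. Multiplying by $\sum_iy_i=N-4m$ and using $y_i^2=3-2y_i$ gives
\[
(N-w)\kappa_{w+1}=(N-4m+2w)\kappa_w-3w\kappa_{w-1}.
\]
For $N=2m$, the numbers $\lambda_w=(-1)^w\kappa_w$ satisfy $(N-w)\lambda_{w+1}=(N-2w)\lambda_w-3w\lambda_{w-1}$. By induction $1/2\leq\lambda_{w+1}/\lambda_w\leq1$ for $w\leq W$, and $\lambda_2=1-4/(N-1)$. For $N=3m+1$ and $1\leq w\leq W$ we get $0.99|\kappa_{w+1}|\leq|\kappa_w|/3+0.03|\kappa_{w-1}|$, and the claim follows by induction. $\Box$

\begin{theorem}
There is an absolute constant $k_0$ such that, for all $k\geq k_0$, relation {\rm(I)} holds for every state of $n\geq2k$ qubits and relation {\rm(II)} holds for every state of $n\geq3k-1$ qubits. In particular,
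\begin{equation}\label{bell}
\sum_{|S|=k}B_S^2\leq\binom nk\qquad(n\geq2k).
\end{equation}
\end{theorem}

{\bf Proof:} It suffices to treat a pure state $\psi$ at the smallest value of $n$. For (I) put $f=a_k$, $n=N=2k$ and $m=k$. For (II) put $f=b_k$, $n=3k-1$, $N=n-1$ and $m=k-1$, so that $N=3m+1$. Let $\varepsilon=e^{-cn}$ with $c>0$ a sufficiently small absolute constant. We define a deficit $D\geq0$ and a family of reference states $\varphi$, in arbitrary local bases, as follows:
\[
\begin{array}{lll}
k\mbox{ even}:&D=1-a_2,&\varphi=c_0|0\cdots0\rangle+c_1|1\cdots1\rangle;\\
k\mbox{ odd, (I)}:&D=1-a_1,&\varphi=|0\cdots0\rangle;\\
k\mbox{ odd, (II)}:\ &D=(1-A_{\{1\}})+(1-a_2'),\ \ &\varphi=|0\rangle(c_0|0\cdots0\rangle+c_1|1\cdots1\rangle).
\end{array}
\]
Here $a_2'$ is the pair average on the qubits $2,\dots,n$. We shall prove that $1-f\geq D/(8n)$.

\emph{Step 1: reduction to few singlets.} Let $p(J)$ and $q(J)$ be the probabilities that the singlets occupy exactly the set $J$ in $\psi\otimes\psi$ and in $\psi\otimes\tilde\psi$. Since $\prod_iF_i$ fixes $\psi\otimes\psi$, we have $p(J)=0$ for odd $|J|$. Call $J$ \emph{light} if $|J|\leq W$ in case (I), and if $|J\setminus\{1\}|\leq W$ in case (II). Lemma 1 gives
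\begin{equation}\label{light}
f=\sum_{J\ {\rm light}}\gamma(J)\,[p(J)+(-1)^kq(J)]+O(\varepsilon).
\end{equation}
Here $\gamma(J)=\kappa_{|J|}$, except that $\gamma(J)=-3\kappa_{|J|-1}$ in case (II) when $1\in J$. In case (II) we have written $y_1=3(\Pi_1^+-\Pi_1^-)$ and applied the lemma to the two conditional states in (\ref{cond}). The spin flip of $y_1$ then turns $(-1)^m$ into $(-1)^k$.

By Lemma 2, $|\gamma(J)|\leq1-4/n$ for all light $J$, with these exceptions: $\gamma(\emptyset)=1$, $\gamma(\{i\})=-1$ for every $i$ in case (I), and $\gamma(\{1\})=-3$ in case (II).

\emph{Step 2: the total weight.} Measure $\{\Pi_i^\pm\}$ on every qubit of $\psi\otimes\psi$. The outcome $\xi\in\{\pm1\}^n$ has distribution
\[
\nu=\sum_Jp(J)\nu_J=\sum_Jq(J)\nu_J'.
\]
Under $\nu_J$ the signs are independent, and $\xi_i=+1$ with probability $2/3$ for $i\notin J$ and $0$ for $i\in J$. The distribution $\nu'_J$ is the image of $\nu_J$ under $\xi\to-\xi$.

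For light $J$, Hoeffding's inequality shows that $\nu_J$ is carried by $\sum_i\xi_i>0$ and $\nu_J'$ by $\sum_i\xi_i<0$, up to probability $O(\varepsilon)$. Select any terms $p(J)\nu_J$ and $q(J)\nu_J'$ with light $J$, and let $1-t$ be their total weight. Their restrictions to these two disjoint events add up to a measure dominated by $\nu$. Hence
\begin{equation}\label{tv}
\|\nu-\mbox{(sum of the selected terms)}\|_1\leq t+O(\varepsilon).
\end{equation}
Selecting all light terms shows that their total weight is at most $1+O(\varepsilon)$. So, for any selection, the unselected light terms have weight at most $t+O(\varepsilon)$. Note also that $A_S$ is the $\nu$-mean of $\prod_{i\in S}3\xi_i$.

\emph{Step 3: an approximate inequality.} We show that every pure state satisfies
\begin{equation}\label{approx}
1-f\geq\frac D{4n}-O(\varepsilon).
\end{equation}

(1) Let $k$ be even. Select $p(\emptyset)$ and $q(\emptyset)$. All other coefficients in (\ref{light}) are at most $1-4/n$, so $1-f\geq4t/n-O(\varepsilon)$. The deficit $D$ is the $\nu$-mean of the pair average of $1-9\xi_i\xi_j$. This function is bounded by $10$ and has mean zero under $\nu_\emptyset$ and $\nu_\emptyset'$. By (\ref{tv}), $D\leq10t+O(\varepsilon)$.

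(2) Let $k$ be odd, in case (II). Select $p(\emptyset)$, $q(\emptyset)$ and $q(\{1\})$, and put $\Delta=q(\emptyset)-q(\{1\})$. Then (\ref{light}) gives $1-f\geq2\Delta+4t/n-O(\varepsilon)$. Products of swaps have nonnegative expectation in product states, since $\av{\prod_{i\in S}F_i}_{\alpha\otimes\beta}=\tr(\alpha_S\beta_S)$. Therefore
\[
\Delta=\Big\langle F_1\prod_{i\geq2}\frac{1+F_i}2\Big\rangle_{\psi\otimes\tilde\psi}\geq0 .
\]
Now $D$ is the $\nu$-mean of a function bounded by $14$, whose means under $\nu_\emptyset,\nu_\emptyset',\nu_{\{1\}}'$ are $0,2,-2$. By (\ref{tv}), $D\leq2\Delta+14t+O(\varepsilon)$.

(3) Let $k$ be odd, in case (I). Select $p(\emptyset)$ and the $q(J)$ with $|J|\leq1$, so that $t=1-p_0-q_0-q_1$. Then (\ref{light}) gives $1-f\geq2q_0+4t/n-O(\varepsilon)$. As in (2),
\[
\sum_w(-\tfrac12)^wq_w=\Big\langle\prod_i\frac{1+3F_i}4\Big\rangle_{\psi\otimes\tilde\psi}\geq0,
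\]
so $q_1\leq2q_0+t/2+O(\varepsilon)$. Hence $D=\frac4n\sum_wwp_w\leq4(1-p_0)\leq12q_0+6t+O(\varepsilon)$.

In each of the three situations the two estimates imply (\ref{approx}).

\emph{Step 4: removing the error term.} If $D\geq\sqrt\varepsilon$, then (\ref{approx}) gives $1-f\geq D/(8n)$ for large $k$. Suppose that $D<\sqrt\varepsilon$. Theorem 1, averaged over the distinguished qubit, gives $1-\Gamma\leq30n(1-a_2)$, and likewise on the qubits $2,\dots,n$. Also, the smaller eigenvalue of the state of qubit $i$ is at most $1-A_{\{i\}}$. Projecting $\psi$ and using the union bound, we obtain a reference state $\varphi$ with $1-|\langle\varphi|\psi\rangle|^2\leq30nD$. Up to a phase we can therefore write $\psi=\psi_{s_0}$, where
\[
\psi_s=\frac{\varphi+s\chi}{\sqrt{1+s^2}},\qquad\chi\perp\varphi,\quad\|\chi\|=1,\qquad s_0^2\leq60nD .
\]
Consider
\[
Q(s)=(1+s^2)^2\Big[1-f(\psi_s)-\frac{D(\psi_s)}{4n}\Big],
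\]
which is a polynomial of degree at most four. Every Pauli string $P$ occurring in $f$ or $D$ satisfies either $\langle\varphi|P|\varphi\rangle=0$ or $P\varphi=\varphi$. In both cases $\langle\psi_s|P|\psi_s\rangle^2$ has zero derivative at $s=0$. Since $f(\varphi)=1$ and $D(\varphi)=0$, we get $Q(s)=Q_2s^2+Q_3s^3+Q_4s^4$.

By (\ref{approx}), $-O(\varepsilon)\leq Q\leq4$ on $[-1,1]$, so all coefficients are $O(1)$. Evaluating at $s=\varepsilon^{1/3}$ gives $Q_2\geq-O(\varepsilon^{1/3})$. Thus $Q(s_0)\geq-O(\varepsilon^{1/3}+|s_0|)s_0^2$, and for the state $\psi$
\[
1-f-\frac D{4n}\geq-O(\varepsilon^{1/3}+\sqrt n\,\varepsilon^{1/4})\,nD\geq-\frac D{8n}
\]
once $k$ is large. Hence $f\leq1$ for every $\psi$. Finally, (\ref{bell}) follows from $B_S^2\leq A_S$. $\Box$

{\bf Remark:} The proof also gives the cases of equality. For $k\geq k_0$, the pure states saturating (I) at $n=2k$, or (II) at $n=3k-1$, are exactly the reference states listed above.

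The last theorem shows that these numbers of qubits can be lowered by at most one.

\begin{theorem}
Let $k\geq3$. For $k\leq n\leq2k-2$ there is a pure state with $\sum_{|S|=k}B_S^2>\binom nk$, so that {\rm(I)} fails. For $k\leq n\leq3k-3$ there is a pure state for which {\rm(II)} fails.
\end{theorem}

{\bf Proof:} Take $(|000\rangle+|111\rangle)|0\cdots0\rangle/\sqrt2$. If $S$ contains $0,1,2$ or $3$ of the first three qubits, then $A_S=1,0,1$ or $4$ respectively. In each case $B_S^2=A_S$: in the last case the three qubits use Mermin's settings \cite{mermin}, and all other observables are $\sigma_3$. Hence
\[
\sum_{|S|=k}B_S^2-\binom nk=3\binom{n-3}{k-3}\Big[1-\frac{(n-k)(n-k-1)}{(k-1)(k-2)}\Big],
\]
which is positive for $k\leq n\leq2k-2$. For $(|00\rangle+|11\rangle)|0\cdots0\rangle/\sqrt2$, a set containing qubit 1 has $A_S=3$ if it contains qubit 2, and $A_S=0$ otherwise. So $b_k=3(k-1)/(n-1)>1$ for $n\leq3k-3$. $\Box$

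\section{Conclusions and discussions}

We have extended the trade-off relations (\ref{qin}) and (\ref{conj}) to Bell tests with any number $k$ of parties, using a number of qubits that is linear in $k$. For pairs we have added a remainder term that identifies all extremal states when $n\geq5$. In the range of Theorem 2 or 3, if one $k$-qubit subsystem has $B_S>1$, then another one has $B_S<1$, even though each subsystem optimizes its own settings. In the language of \cite{acck}, the commutation index of the Pauli strings of weight $k$ equals $3^{-k}$ throughout that range.

For large $k$, the smallest admissible $n$ is $2k-1$ or $2k$ for (I), and $3k-2$ or $3k-1$ for (II). We have not decided between the two values in either case. For $k=2$ the smaller ones, $n=3$ and $n=4$, are correct. We have also not computed $k_0$, so for $k<k_0$ our general bound remains $n\geq54k$.

\end{document}
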